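\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[Absence of flat bands for general groups of periods]{Absence of flat bands for generic potentials: general groups of periods and a sharp degree bound}
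\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Schr\"odinger-type operators with fixed edge weights and generic potentials have no flat bands on directed graphs that are periodic under a left-orderable group, assuming a connectivity condition that is also necessary. We obtain a sharp bound on the degree of the exceptional set. We characterize the groups for which the statement holds, and show that it fails for a torsion-free crystallographic group, even for self-adjoint operators.
\end{abstract}
\maketitle

\section{Introduction}
A periodic operator on a discrete graph may have eigenvalues. They have infinite multiplicity and are known as flat bands. They do occur on connected graphs, such as the Lieb lattice, but one expects them to be unstable. Answering a question of Sabri and Youssef \cite{SY}, Faust and Kachkovskiy \cite{FK} confirmed this for connected, locally finite, $\Z^d$-periodic graphs in which every edge can be traversed in both directions: for any fixed edge weights, the potentials with a flat band lie in a proper algebraic sub-variety.

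Our aim is to find the range of validity of this statement. We show that {\it generic potentials produce no flat bands for any left-orderable group of periods, with no symmetry assumption on the edges}. This covers periodic trees, nilpotent lattices, and hyperbolic lattices periodic under an orientable surface group. We also find the optimal bound on the degree of the exceptional set, which appears to be new already for $\Z^d$. It is natural to expect the same to hold for all torsion-free groups. We prove that it does if the quotient graph is undirected and simple, and that it is false in general.

\subsection{Schr\"odinger-type operators on periodic graphs}
We work with the following data.
\begin{itemize}
\item[(g1)] A countable group $G$, with identity $e$, acts freely on a set $\mathcal V$ with $N<\infty$ orbits. We fix representatives $x_1,\ldots,x_N$ of the orbits.
\item[(g2)] The potential $\mathfrak v\colon\mathcal V\to\C$ and the weights $\mathfrak a\colon\mathcal V\times\mathcal V\to\C$ are $G$-invariant. The potential is identified with $V=(V_1,\ldots,V_N)\in\C^N$, where $V_i=\mathfrak v(x_i)$.
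\item[(g3)] For each $x$, only finitely many $y$ satisfy $\mathfrak a(x,y)\ne0$.
\end{itemize}
They define a bounded operator on $\ell^2(\mathcal V)$,
\[
(H_V\psi)(x)=\mathfrak v(x)\psi(x)+\sum_{y\in\mathcal V}\mathfrak a(x,y)\psi(y),
\]
and a directed graph $\Gamma$, with an edge $x\to y$ whenever $x\ne y$ and $\mathfrak a(x,y)\neq0$. The weights are {\it weakly symmetric} if $x\to y$ implies $y\to x$, and {\it Hermitian} if $\mathfrak a(x,y)=\overline{\mathfrak a(y,x)}$. Neither is assumed unless stated. The relevant connectivity condition is the following.
\begin{itemize}
\item[(C)] From every vertex $x$, there is a directed path to some translate $gx\ne x$.
\end{itemize}
If $G$ is torsion-free and the weights are weakly symmetric, (C) means that $\Gamma$ has no finite connected components. Indeed, a component is infinite exactly when it is preserved by some $g\neq e$.

\subsection{The group algebra and flat bands}
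The group algebra $\C G$ acts on $\ell^2(G)$ by left multiplication. Identifying $\psi\in\ell^2(\mathcal V)$ with the vector with components $\sum_g\psi(g^{-1}x_i)g\in\ell^2(G)$, we obtain
\begin{equation}\label{eq_A}
H_V=A+\diag(V_1,\ldots,V_N),\qquad A_{ik}=\sum_{g\in G}\mathfrak a(x_i,gx_k)\,g\in\C G.
\end{equation}
Every square matrix over $\C G$ arises in this way. For $G=\Z^d$, the Fourier transform turns \eqref{eq_A} into the Floquet matrix $h(z)$.

We say that $H_V$ has a {\it flat band} at $E\in\C$ if $E$ is an eigenvalue of $H_V$. Its {\it density} is the von Neumann dimension
\[
m(V,E)=\dim\ker(H_V-E)=\sum_{i=1}^N\langle \mathsf P\delta_{x_i},\delta_{x_i}\rangle,
\]
where $\mathsf P$ is the orthogonal projection onto the eigenspace. In the self-adjoint case, this is the jump of the integrated density of states per cell. The object of our study is the set
\[
\F=\{V\in\C^N\colon H_V\text{ has a flat band}\}.
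\]

Elements $cg\in\C G$, with $c\in\C$ and $g\in G$, will be called {\it monomials}. We will refer to three properties of a group.
\begin{itemize}
\item[(Z)] Every non-zero element of $\C G$ is injective on $\ell^2(G)$.
\item[(U)] Every invertible element of $\C G$ is a monomial.
\item[(I)] The kernel of every matrix over $\C G$ has integer von Neumann dimension.
\end{itemize}
For torsion-free groups, these are the assertions of the analytic zero divisor conjecture, the unit conjecture, and the strong Atiyah conjecture. Note that (I) implies (Z). A group is {\it left-orderable} if it has a left-invariant total order, and {\it locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. The following results are known.

\begin{prop}\label{prop_groups}
Left-orderable groups satisfy {\rm(Z)} \cite{L92} and {\rm(U)} \cite[Chapter 13]{Passman}. Locally indicable groups are left-orderable \cite{BH} and satisfy {\rm(I)} \cite{JL}. Torsion-free elementary amenable groups satisfy {\rm(I)} \cite{L93}.
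\end{prop}

The groups $\Z^d$, torsion-free nilpotent groups, free groups, and fundamental groups of closed orientable surfaces are all locally indicable.

\subsection{The main results}
By an algebraic sub-variety we mean the common zero set of a family of polynomials.

\begin{theorem}\label{th_main}
Let $G$ be left-orderable or, more generally, satisfy {\rm(Z)} and {\rm(U)}. Fix any weights as in {\rm(g1)--(g3)}. If {\rm(C)} fails, then $\F=\C^N$. If {\rm(C)} holds, then:
\begin{enumerate}
\item $\F$ is a countable union of proper algebraic sub-varieties of $\C^N$.
\item For every complex affine line $\ell\subset\C^N$ not contained in $\F$,
\begin{equation}\label{eq_line}
\sum_{V\in\ell}\ \sum_{E\in\C}m(V,E)^2\le N(N-1).
\end{equation}
\item If $G$ also satisfies {\rm(I)}, for instance if it is locally indicable, then $\F$ is itself a proper algebraic sub-variety, and it meets every such line in at most $N(N-1)$ points. If $G=\Z^d$, then $\F$ is defined by polynomials of degree at most $N(N-1)$.
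\end{enumerate}
For every $N$, the bound $N(N-1)$ is attained by a connected $\Z$-periodic graph with Hermitian weights.
\end{theorem}

We say that flat bands are {\it generically absent} if (1) and (2) hold. In that case $\F\cap\R^N$ is meager and has Lebesgue measure zero. The assumptions on the group cannot be weakened.

\begin{theorem}\label{th_groups}
\leavevmode
\begin{enumerate}
\item Flat bands are generically absent for all $G$-periodic weights satisfying {\rm(C)} if and only if $G$ satisfies {\rm(Z)} and {\rm(U)}. They are generically absent for all Hermitian weights satisfying {\rm(C)} if and only if $G$ satisfies {\rm(Z)} and every unitary element of $\C G$ is a monomial.
\item Let $P=\langle a,b\mid b^{-1}a^2b=a^{-2},\ a^{-1}b^2a=b^{-2}\rangle$ be the torsion-free crystallographic group of Hantzsche and Wendt. Then $\C P$ contains a unitary element that is not a monomial. Consequently, there is an infinite connected graph with Hermitian weights, periodic under a subgroup of $P$ with $N=2$, on which the spectrum of $H_V$ consists entirely of flat bands for every $V$.
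\end{enumerate}
\end{theorem}

Under additional assumptions on the weights, less is needed from the group.

\begin{theorem}\label{th_simple}
Assume {\rm(C)}. Flat bands are generically absent in each of the following cases.
\begin{enumerate}
\item $G$ is any torsion-free group, the weights are weakly symmetric, and no vertex has two neighbors in the same orbit.
\item $G$ satisfies {\rm(Z)} and the weights are non-negative.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $G$ be torsion-free and residually finite, and let the weights be weakly symmetric and satisfy (C). Only finitely many $g\ne e$ move some $x_i$ by graph distance at most two. A normal subgroup of finite index that avoids these elements satisfies the assumptions of Theorem \ref{th_simple}(1). Thus all flat bands can be removed by an arbitrarily small real potential with a larger period.
\end{remark}

For $G=\Z^d$, local finiteness can be dropped completely. A {\it $j$-loop} is a sequence of indices $j=i_0,i_1,\ldots,i_n=j$. Its {\it weight} with respect to a matrix $A$ is $A_{i_0i_1}\cdots A_{i_{n-1}i_n}$.

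\begin{theorem}\label{th_long}
Let $G=\Z^d$. Instead of {\rm(g3)}, assume only that $A$ is bounded, with Floquet matrix $A(\theta)$, $\theta\in\T^d$. Then $\F=\C^N$ if and only if there are an index $j$ and a set $\Omega\subset\T^d$ of positive measure on which the weight of every $j$-loop with respect to $A(\theta)$ is constant. Otherwise, flat bands are generically absent. The latter is the case if the weights are non-negative, decay exponentially, and satisfy {\rm(C)}.
\end{theorem}

\subsection{Discussion and references}
The theorem of \cite{FK} is contained in Theorem \ref{th_main}(3). Generic absence of flat bands on $\Z^d$-periodic graphs, with both the weights and the potential varying, was proved earlier by Faust and Liu \cite{FL1}. Later work concerns irreducibility of the Bloch variety. It was treated in \cite{FL2} for generic weights and potentials, and Li \cite{Li} determined the fixed symmetric weights for which it holds for generic potentials. These papers deal with undirected, locally finite, $\Z^d$-periodic graphs and rely on the dispersion polynomial, which is not available for general $G$. We do not address irreducibility. For the phenomena that appear without local finiteness, see \cite{KPST}.

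Beyond abelian groups, Banks, Garza-Vargas, and Mukherjee \cite{BGM} described the point spectrum on universal covering trees and showed that it is typically empty when both the weights and the potential vary. Nachmias \cite{Nachmias} proved that regular hyperbolic tilings have no $\ell^2$ eigenfunctions. For $N=1$ the potential only shifts the energy, and the relation between eigenvalues and (Z) is well known; see the discussion in \cite{Nachmias} and the lamplighter example \cite{GZ}. To our knowledge, (Z) remains open for general torsion-free groups. We also do not know whether the union in Theorem \ref{th_main}(1) is always finite.

Gardam disproved the unit conjecture for $P$, first in characteristic two \cite{G1} and then over $\C$ \cite{G2}, with units found by computer. His units are unitary only after a twist by an automorphism of $P$ (see \cite{Bartholdi,G2}), so they do not give Hermitian weights. We use a different construction, which needs no computer. The localization of $\C P$ in which it takes place, and the use of products of linear factors there, go back to Craven and Pappas \cite{CP}.

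Several other ideas have predecessors. The regime of widely separated potential values, and the expansion over loops, come from \cite{FK}. Detecting eigenvalues through the dimension of a centralizer, and comparing the rank of a polynomial matrix with the ranks of its values, appear in the work of Jaikin-Zapirain \cite{J}. Lemmas \ref{lemma_zariski} and \ref{lemma_tensor} are statements of this kind, for which we give direct proofs. The second proof uses the iterated Aluthge transform, studied in this setting in \cite{DS}. In the commutative case, Theorem \ref{th_loops} is related to the problem of recovering a matrix from its principal minors \cite{HL}.

\subsection{Structure of the proof}
Section 2 replaces Floquet theory by von Neumann dimension. We eliminate the energy by passing to $H_V\otimes1-1\otimes H_V$, and show that either $\F=\C^N$ or flat bands are generically absent. In the first case, under (Z), the effective hopping operator on one of the orbits must be a scalar. Section 3 shows that this cannot result from cancellations between loops: each loop must have scalar weight. The positive results follow from there. Section 4 contains the example attaining the degree bound and the construction of the unitary element.

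\section{Perturbation theory for von Neumann dimensions}

\subsection{The setting}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $\cH=L^2(M,\tau)$. The main example is the algebra generated by $\C G$ on $\ell^2(G)$. In this section, $A$ is any $N\times N$ matrix over $M$, and $H_V$, $m(V,E)$, $\F$ are defined as before.

A closed subspace $L\subset\cH^n$ is a {\it module} if its orthogonal projection $\mathsf P$ is a matrix over $M$. We put $\dim L=\tr\mathsf P=\sum_i\tau(\mathsf P_{ii})$. The dimension is monotone, vanishes only for $L=0$, is additive under direct sums, and is multiplicative under tensor products. For a matrix $T$ over $M$,
\begin{equation}\label{eq_rank}
\dim L=\dim(L\cap\ker T)+\dim\overline{TL};
\end{equation}
see \cite[Chapters 1 and 6]{Luck}. In particular, $\dim\ker T=\dim\ker T^*$ for square $T$, and $\dim\ker T$ is unchanged if $T$ is multiplied by invertible matrices. By the spectral theorem,
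\begin{equation}\label{eq_inf}
\dim\ker T=\inf_{k\ge1}\tr\bigl((1-cT^*T)^k\bigr)\qquad\text{if } c>0,\ c\|T\|^2\le1.
\end{equation}
Hence $\dim\ker T$ is upper semicontinuous in norm. Passing to a convergent subsequence of eigenvalues, we see that {\it having an eigenvalue of density at least $\ep$ is preserved under norm limits}.

\subsection{Two lemmas on kernels}
The first lemma takes the place of the determinant.

\begin{lemma}\label{lemma_zariski}
Let $T(V)=T_0+V_1T_1+\ldots+V_NT_N$, where the $T_i$ are $r\times r$ matrices over $M$. For every $\ep>0$, the set $X=\{V\in\C^N\colon\dim\ker T(V)\ge\ep\}$ is an algebraic sub-variety.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of the Zariski closure of $X$, and let $y\in Y$. We must show that $y\in X$. Let $\cP_n\subset\C[Y]$ consist of the restrictions of polynomials of degree at most $n$, and put $p_n=\dim_\C\cP_n$. Consider the module
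\[
K=\{\psi\in\cH^r\otimes\cP_n\colon T(V)\psi(V)=0\text{ for all }V\in Y\}.
\]

Since $X\cap Y$ is Zariski dense in $Y$, it contains $p_{n+1}$ points such that evaluation at them is an isomorphism $\cP_{n+1}\to\C^{p_{n+1}}$. The elements $\psi\in\cH^r\otimes\cP_{n+1}$ with $T\psi=0$ at these points form a module of dimension at least $\ep p_{n+1}$. Its intersection with $\cH^r\otimes\cP_n$ is $K$, because for $\psi$ in that intersection $T\psi$ belongs to $\cH^r\otimes\cP_{n+1}$. By \eqref{eq_rank},
\begin{equation}\label{eq_lower}
\dim K\ge\ep p_{n+1}-r(p_{n+1}-p_n).
\end{equation}

Let $\mathfrak m\subset\C[Y]$ be the maximal ideal of $y$. Put $\cP^s=\cP_n\cap\mathfrak m^s$ and $K^s=K\cap(\cH^r\otimes\cP^s)$. By Krull's intersection theorem, $\cP^s=0$ for large $s$. For $\psi\in K^s$, we have $0=T\psi\equiv T(y)\psi$ modulo $\cH^r\otimes\mathfrak m^{s+1}$. Therefore, reduction modulo $\cP^{s+1}$ maps $K^s$ into $\ker T(y)\otimes(\cP^s/\cP^{s+1})$, with kernel $K^{s+1}$. Applying \eqref{eq_rank} and summing over $s\ge0$, we get
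\begin{equation}\label{eq_upper}
\dim K\le p_n\dim\ker T(y).
\end{equation}
The sequence $p_n$ is non-decreasing and at most $(n+1)^N$, so $\liminf p_{n+1}/p_n=1$. Now \eqref{eq_lower} and \eqref{eq_upper} give $\dim\ker T(y)\ge\ep$.
\end{proof}

The second lemma takes the place of the resultant. For self-adjoint operators it is immediate from the spectral theorem.

\begin{lemma}\label{lemma_tensor}
If $x\in M$ has no eigenvalues, then $x\otimes1-1\otimes x$ is injective on $\cH\otimes\cH$.
\end{lemma}

\begin{proof}
After adding a constant, we may assume that $x$ is invertible. Put $y_0=x$ and, using the polar decomposition $y_n=u_n|y_n|$, define
\[
y_{n+1}=|y_n|^{1/2}u_n|y_n|^{1/2}=|y_n|^{1/2}y_n|y_n|^{-1/2}.
\]
Each $y_n$ is similar to $x$ in $M$, and $\|y_n\|\le\|x\|$. In the norm $\|y\|_2=\tau(y^*y)^{1/2}$ we have $\|y_{n+1}\|_2^2=\tau(|y_n|\,|y_n^*|)$, and hence
\[
\|y_n\|_2^2-\|y_{n+1}\|_2^2=\tfrac12\bigl\||y_n|-|y_n^*|\bigr\|_2^2.
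\]
The left-hand side is summable, so $\|y_n^*y_n-y_ny_n^*\|_2\to0$. Thus $(y_n)$ defines a normal element of a tracial ultrapower of $M$. Let $\mu$ be its spectral distribution.

Put $T_n=x\otimes1-1\otimes y_n$ and $c=(2\|x\|)^{-2}$. The trace of $(1-cT_n^*T_n)^k$ is a finite linear combination of products of a $*$-moment of $x$ and a $*$-moment of $y_n$. All $T_n$ are similar to $T_0$, so \eqref{eq_inf} and passage to the limit along the ultrafilter give
\[
\dim\ker T_0\le\int\tau\bigl((1-c(x-\lambda)^*(x-\lambda))^k\bigr)\,d\mu(\lambda).
\]
As $k\to\infty$, the right-hand side tends to $\int\dim\ker(x-\lambda)\,d\mu(\lambda)=0$.
\end{proof}

\subsection{A dichotomy for the set of potentials with flat bands}

\begin{prop}\label{prop_dichotomy}
Either $\F=\C^N$, or flat bands are generically absent. If all $m(V,E)$ are integers, then $\F$ is an algebraic sub-variety.
\end{prop}

\begin{proof}
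Consider the $N^2\times N^2$ matrix
\begin{equation}\label{eq_T}
T(V)=H_V\otimes1-1\otimes H_V
\end{equation}
over $M\bar\otimes M$, and put $\Phi(V)=\dim\ker T(V)$. The modules $\ker(H_V-E)\otimes\ker(H_V-E)$ lie in $\ker T(V)$ and are linearly independent for different $E$. Hence
\begin{equation}\label{eq_phi}
\Phi(V)\ge\sum_Em(V,E)^2.
\end{equation}
By Lemma \ref{lemma_tensor}, applied to the algebra of $N\times N$ matrices over $M$, we have $\Phi=0$ outside $\F$. So $\F=\bigcup_n\{\Phi\ge1/n\}$, and $\F=\{\Phi\ge1\}$ if the densities are integers. These sets are algebraic by Lemma \ref{lemma_zariski}, and they are proper if $\F\ne\C^N$.

It remains to prove \eqref{eq_line}. Write $\ell=\{V+tV'\colon t\in\C\}$ with $V\notin\F$, and $T(V+tV')=T_0+tT_1$. Then $T_0$ is injective, and $T_1$ is the diagonal matrix with scalar entries $V_i'-V_k'$. Its range has dimension at most $N(N-1)$. Take distinct non-zero $t_1,\ldots,t_n$ and vectors $\psi_s\in\ker(T_0+t_sT_1)$. If $\sum\psi_s=0$, then applying $T_1$ and using the injectivity of $T_0$ gives $\sum t_s^{-1}\psi_s=0$. Repeating this, we get $\sum t_s^{-k}\psi_s=0$ for all $k\ge0$, so all $\psi_s$ vanish. Therefore
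\[
(\psi_1,\ldots,\psi_n)\mapsto T_0\sum\psi_s=-T_1\sum t_s\psi_s
\]
embeds the direct sum of these kernels into the range of $T_1$. By \eqref{eq_rank}, $\sum_s\Phi(V+t_sV')\le N(N-1)$. Together with \eqref{eq_phi}, this proves \eqref{eq_line}.
\end{proof}

\subsection{The effective hopping operator}
For an index $j$ and variables $w_i$, $i\ne j$, define
\begin{equation}\label{eq_sigma}
\Sigma_j(w)=A_{jj}+\sum_{n\ge1}\ \sum_{i_1,\ldots,i_n\ne j}w_{i_1}\cdots w_{i_n}\,A_{ji_1}A_{i_1i_2}\cdots A_{i_nj}.
\end{equation}
The sum over $n$ is a Neumann series, and it converges in norm in the polydisc $\mathbb D$ defined by $|w_i|\,\|A\|<1$. If $|V_i|>\|A\|$ and $w_i=-1/V_i$ for $i\neq j$, then $V_j+\Sigma_j(w)$ is the Schur complement of $H_V$ onto the $j$-th coordinate. In particular,
\begin{equation}\label{eq_schur}
\dim\ker H_V=\dim\ker(V_j+\Sigma_j(w)).
\end{equation}

\begin{prop}\label{prop_effective}
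If $\F=\C^N$, then there are $j$ and $\ep>0$ such that $\Sigma_j(w)$ has an eigenvalue of density at least $\ep$ for every $w\in\mathbb D$.
\end{prop}

\begin{proof}
The sets $X_\ep=\{V\colon m(V,0)\ge\ep\}$ are algebraic by Lemma \ref{lemma_zariski}, and
\[
\F=\bigcup_n\bigl(X_{1/n}+\C\cdot(1,\ldots,1)\bigr).
\]
Since $\C^N$ is not a countable union of proper sub-varieties, some $X_\ep$ has dimension at least $N-1$. It therefore contains the zero set of a non-constant polynomial $Q$. Choose $j$ such that $Q$ depends on $V_j$. Whenever the leading coefficient of $Q$ in $V_j$ does not vanish at $(V_i)_{i\ne j}$, the equation $Q(V)=0$ can be solved for $V_j$. By \eqref{eq_schur}, the claim holds for a dense set of $w\in\mathbb D$. It extends to all of $\mathbb D$ by semicontinuity.
\end{proof}

\begin{lemma}\label{lemma_scalar}
Suppose that the conclusion of Proposition \ref{prop_effective} holds, and that the entries of $A$ lie in a unital subalgebra $R\subset M$ whose non-zero elements are injective. Then all coefficients of the power series $\Sigma_j$ belong to $\C$.
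\end{lemma}

\begin{proof}
Write $\Sigma_j=\sum_n\Sigma^{(n)}$, with $\Sigma^{(n)}$ homogeneous of degree $n$. Suppose that $n$ is the least degree in which a non-scalar coefficient occurs. Choose $w$ with $r=\Sigma^{(n)}(w)\in R\setminus\C$. The operators
\[
t^{-n}\Bigl(\Sigma_j(tw)-\sum_{k<n}t^k\Sigma^{(k)}(w)\Bigr)
\]
have an eigenvalue of density at least $\ep$ for small $t\ne0$, since the subtracted term is a scalar. They converge to $r$ in norm as $t\to0$. Hence $r-\lambda$ is a non-zero, non-injective element of $R$ for some $\lambda\in\C$, a contradiction.
\end{proof}

\section{Absence of cancellations between loops}

\subsection{Loops with scalar weights}
Let $\mathcal G$ be the directed graph on $\{1,\ldots,N\}$ with an edge $i\to k$ whenever $A_{ik}\ne0$. Denote by $K_j$ the strongly connected component of $j$ in $\mathcal G$. A $j$-loop that leaves $K_j$ has weight zero.

Each coefficient of \eqref{eq_sigma} is a sum over all loops visiting a given multiset of vertices, and non-scalar terms in such a sum can cancel. In \cite{FK} this is handled by finding an extremal loop, with arguments that reverse paths and add quasimomenta. We use differential identities for the resolvent instead, which require neither symmetry nor commutativity.

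\begin{theorem}\label{th_loops}
Let $R$ be a unital complex algebra without zero divisors, and let $A$ be a square matrix over $R$. If all coefficients of the formal series $\Sigma_j$ belong to $\C$, then the weight of every loop contained in $K_j$ belongs to $\C$.
\end{theorem}

\subsection{Proof of Theorem \ref{th_loops}}
Deleting the indices outside $K_j$ does not change $\Sigma_j$, so we assume that $\mathcal G$ is strongly connected. We work in the ring $R[[w]]$ of formal series in central variables $w_1,\ldots,w_N$, and call the elements of $\C[[w]]$ {\it scalar}. Order the monomials in $w$ by degree and then lexicographically. Comparing lowest terms shows that $R[[w]]$ has no zero divisors.

{\it 1. Three rules.} Let $x,y\in R[[w]]$.
\begin{itemize}
\item[(a)] If $c\ne0$ and $cx$ are scalar, then $x$ is scalar.
\item[(b)] If $xy$ is scalar, then $yx=xy$.
\item[(c)] If $x^2$ is scalar, then $x$ is scalar.
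\end{itemize}
For (a), apply coefficientwise any linear functional $\varphi$ on $R$ with $\varphi(1)=0$. This gives $c\varphi(x)=0$, so $\varphi(x)=0$. For (b), note that $x(yx-xy)=0$, since $xy$ is central.

For (c), suppose that $x$ is not scalar, and let $rw^\alpha$ be its lowest term with $r\notin\C$. Write $x=c+y$, where $c$ is the sum of the preceding terms. Then $2cy+y^2$ is scalar. If $c\neq0$, its lowest coefficient is a non-zero multiple of $r$, which is impossible. If $c=0$, then $r^2=\lambda^2$ for some $\lambda\in\C$. Thus $(r-\lambda)(r+\lambda)=0$, which is also impossible.

{\it 2. The resolvent.} Put $W=\diag(w_1,\ldots,w_N)$ and $B=(1-WA)^{-1}=\sum_n(WA)^n$. Splitting a $j$-loop at its returns to $j$ gives $B_{jj}=(1-w_j\Sigma_j)^{-1}$, so $B_{jj}$ is scalar.

Every entry of $B$ is non-zero. This is clear on the diagonal. For $i\ne k$, take a shortest path $i=i_0,\ldots,i_n=k$ in $\mathcal G$. It is determined by its set of vertices, since $i_s$ is at distance $s$ from $i$. So the coefficient of $w_{i_0}\cdots w_{i_{n-1}}$ in $B_{ik}$ is $A_{i_0i_1}\cdots A_{i_{n-1}i_n}\ne0$.

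Let $D_l=w_l\,\partial/\partial w_l$. Differentiating the inverse and using $WAB=B-1$, we obtain
\begin{equation}\label{eq_derivative}
D_lB_{ik}=B_{il}(B_{lk}-\delta_{lk}).
\end{equation}

{\it 3. Loops of lengths one and two.} Let $i\ne j$. By \eqref{eq_derivative}, the series
\[
D_iB_{jj}=B_{ji}B_{ij},\qquad D_i^2B_{jj}=2B_{ji}B_{ii}B_{ij}-B_{ji}B_{ij}
\]
are scalar. By (b), so are $B_{ij}B_{ji}$ and $B_{ii}B_{ij}B_{ji}$. By (a), $B_{ii}$ is scalar. It follows that $B_{ik}B_{ki}=D_kB_{ii}$ is scalar for all $i\ne k$.

{\it 4. Triangles.} For distinct $i,k,l$, put
\[
x=B_{il}B_{lk}B_{ki},\qquad y=B_{ik}B_{kl}B_{li}.
\]
The sum $x+y=D_l(B_{ik}B_{ki})$ is scalar, so $x$ and $y$ commute. The product $xy$ is scalar by Step 3, applied three times starting from the middle. Hence $(x-y)^2=(x+y)^2-4xy$ is scalar. By (c), $x-y$ is scalar, and therefore so is $x$. Together with Step 3, this shows that all loops of length at most three have scalar weight with respect to $B$.

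{\it 5. General loops.} Write the $B$-weight of a longer loop as $x=B_{i_0i_1}B_{i_1i_2}y$. The series $c=B_{i_2i_0}B_{i_0i_2}$ is a non-zero scalar, and
\[
cx=(B_{i_0i_1}B_{i_1i_2}B_{i_2i_0})(B_{i_0i_2}y).
\]
Both factors are weights of shorter loops. By induction and (a), $x$ is scalar.

Finally, $B_{ik}=\delta_{ik}+w_iA_{ik}$ up to terms of higher degree. Hence each $A_{ii}$ belongs to $\C$, and it suffices to consider loops whose consecutive indices are distinct. The $A$-weight of such a loop is the coefficient of $w_{i_0}\cdots w_{i_{n-1}}$ in its $B$-weight, so it belongs to $\C$. \qed

\subsection{Proof of Theorem \ref{th_main}}\label{sec_main}
Suppose first that (C) fails at $x_j$. For each $i\in K_j$, exactly one vertex of the orbit of $x_i$ can be reached from $x_j$. Indeed, paths in $\mathcal G$ lift to $\Gamma$, so there is at least one such vertex, and some $hx_j$ can be reached from $x_i$. If $gx_i$ can be reached from $x_j$, then so can $ghx_j$, which forces $g=h^{-1}$. Choose these vertices as the representatives of their orbits. Then $A_{ik}\in\C$ for all $i,k\in K_j$.

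In a suitable ordering of the indices, $H_V$ is block upper triangular, and its block on $K_j$ is a numerical matrix. Let $E$ be an eigenvalue of that block. An upper triangular matrix with two square diagonal blocks, one of which is not injective, is itself not injective. This is clear for the first block, and follows for the second from $\dim\ker T=\dim\ker T^*$. Applying this at most twice, we see that $E$ is an eigenvalue of $H_V$. Thus $\F=\C^N$.

Now assume (C), and suppose that $\F=\C^N$. By (Z), we can apply Proposition \ref{prop_effective}, Lemma \ref{lemma_scalar}, and Theorem \ref{th_loops} with $R=\C G$. We obtain $j$ such that all loops in $K_j$ have scalar weights. A path from $x_j$ to $gx_j\ne x_j$ projects to a $j$-loop, whose consecutive entries $r_1,\ldots,r_n$ of $A$ are non-zero and satisfy
\begin{equation}\label{eq_key}
r_1\cdots r_n\in\C\setminus\{0\},\qquad g=h_1\cdots h_n\ne e\quad\text{for some }h_s\in\supp r_s.
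\end{equation}
By rule (b), the product is unchanged under cyclic permutations, so each $r_s$ is invertible in $\C G$. By (U), $r_s$ is a multiple of $h_s$. Then $r_1\cdots r_n$ is a multiple of $g$, contradicting \eqref{eq_key}.

Hence $\F\ne\C^N$, and Proposition \ref{prop_dichotomy} gives (1), (2), and the first sentence of (3). For $G=\Z^d$, the operator \eqref{eq_T} has a kernel exactly when the Laurent polynomial
\[
\det\bigl(h(z)\otimes1-1\otimes h(z')\bigr)
\]
vanishes identically in $z,z'$. The potential enters this matrix only through the $N(N-1)$ diagonal terms $V_i-V_k$, $i\ne k$. So the coefficients of the determinant are polynomials in $V$ of degree at most $N(N-1)$, and they define $\F$. Sharpness is shown in Subsection \ref{sec_sharp}. \qed

\begin{remark}\label{rem_magnetic}
For left-orderable $G$, generic absence under (C) persists if the product in $\C G$ is twisted by a $2$-cocycle of modulus one. For $G=\Z^d$, this describes a constant magnetic field with arbitrary, possibly irrational, flux. One only needs (Z) and (U) for the twisted algebra, and the usual proofs apply, as follows.

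Property (U) holds because the largest and the smallest element of a product of two finite sets each have a unique representation. For (Z), let $G_+=\{g>e\}$. After multiplying $r\ne0$ on the left by a monomial, we may assume that $r-1$ is supported in $G_+$. Let $L\subset\ell^2(G_+)$ be the closed span of $rg$, $g\in G_+$, and let $\xi\ne0$ be the component of $r$ orthogonal to $L$. Since $\xi g\in L$ for $g\in G_+$, the vectors $\xi g$, $g\in G$, are pairwise orthogonal. They lie in the closure of the range of $r$, whose dimension is therefore at least $\sum_g|\langle\xi g,e\rangle|^2/\|\xi\|^2=1$. So $r$ is injective.
\end{remark}

\subsection{Proofs of Theorems \ref{th_groups}(1) and \ref{th_simple}}
The derivation of \eqref{eq_key} used only (Z). For non-negative weights, \eqref{eq_key} is impossible, because the coefficient of $g$ in $r_1\cdots r_n$ is positive. This proves Theorem \ref{th_simple}(2). For Hermitian weights, $r_sr_s^*$ is the weight of a loop in $K_j$, so $r_s$ is a multiple of a unitary element. If all unitary elements are monomials, we reach the same contradiction as before. This gives sufficiency in Theorem \ref{th_groups}(1).

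For necessity, suppose that $r\in\C G$ is non-zero and not injective. Take $N=1$ and $A=r^*r$. These weights are Hermitian, they satisfy (C) since $r^*r\notin\C$, and $E=V_1$ is always a flat band. Next, suppose that $u\in\C G$ is invertible and is not a monomial. Consider
\begin{equation}\label{eq_dimer}
H_V=\begin{pmatrix}V_1&u\\u^{-1}&V_2\end{pmatrix}
=\begin{pmatrix}u&0\\0&1\end{pmatrix}\begin{pmatrix}V_1&1\\1&V_2\end{pmatrix}\begin{pmatrix}u^{-1}&0\\0&1\end{pmatrix}.
\end{equation}
Its spectrum consists of flat bands for every $V$. Condition (C) holds, since from any vertex one can reach at least two vertices of its orbit in two steps. The weights are Hermitian if $u$ is unitary. This completes the proof of Theorem \ref{th_groups}(1).

It remains to prove Theorem \ref{th_simple}(1), which we do by reducing to a cyclic subgroup. No vertex $x$ is adjacent to a translate $gx$, since $g^{-1}x\ne gx$ would be a second neighbor in that orbit. So the diagonal entries of $A$ are scalars, and the other entries are monomials. Suppose that $\F=\C^N$, and take $j$ from Proposition \ref{prop_effective}. Changing the representatives $x_i$, $i\ne j$, does not affect $\Sigma_j$.

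Call a set $S\ni j$ {\it admissible} if it is connected in $\mathcal G$, and $x_j$ can be joined to a different translate of itself using only the orbits in $S$. By (C), $K_j$ is admissible. Let $S$ be a minimal admissible set. It has at least two elements. Removing a leaf $l\ne j$ of a spanning tree leaves a connected set $S'=S\setminus\{l\}$, which is not admissible. As in Subsection \ref{sec_main}, we can choose the representatives so that $A_{ik}\in\C$ for $i,k\in S'$.

Each $i\in S'$ adjacent to $l$ has a label $g_i\in G$, defined by $x_i\to g_ix_l$. Suppose that a connected subset $S''\subset S'$ contains $j$ and two indices with labels $g_i\ne g_k$. Then $S''\cup\{l\}$ is admissible, as one can travel from $x_j$ through $x_i$, $g_ix_l$, and $g_ig_k^{-1}x_k$ to $g_ig_k^{-1}x_j$. If there were three different labels, we could obtain such an $S''$ by removing from a spanning tree of $S'$ a leaf other than $j$, contrary to minimality. So there are at most two labels. After changing $x_l$, they lie in $\{e,g\}$ for some $g$, and $g\ne e$ since $S$ is admissible.

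The submatrix $A_S=(A_{ik})_{i,k\in S}$ now has entries in $R=\C[g,g^{-1}]$. Since $g$ has infinite order, non-zero elements of $R$ are injective on $\ell^2(G)$, and the units of $R$ are monomials. Setting $w_i=0$ for $i\notin S$ turns $\Sigma_j$ into the corresponding series for $A_S$. Lemma \ref{lemma_scalar} and Theorem \ref{th_loops} thus apply to $A_S$. They yield \eqref{eq_key} with $r_s\in R$, which is impossible as before. \qed

\subsection{Proof of Theorem \ref{th_long}}
Here $M=L^\infty(\T^d)$, and we may assume that $\|A(\theta)\|\le\|A\|$ for all $\theta$. Suppose that $j$ and $\Omega$ exist. Shrinking $\Omega$, we may assume that the graph $\mathcal G$ of $A(\theta)$ is the same for all $\theta\in\Omega$. Every cycle in $K_j$ is a $j$-loop or can be inserted into a $j$-loop of non-zero weight, so its weight is constant on $\Omega$. Hence, for every $V$, the block of $A(\theta)+\diag V$ on $K_j$ has a characteristic polynomial that is constant on $\Omega$. Its roots are eigenvalues of $A(\theta)+\diag V$ for all $\theta\in\Omega$, and so of $H_V$.

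Conversely, let $\F=\C^N$. By Proposition \ref{prop_effective}, for every $w\in\mathbb D$ the function $\theta\mapsto\Sigma_j(w;\theta)$ is constant on a set of measure at least $\ep$. Thus $\Sigma_j(w;\theta)=\Sigma_j(w;\theta')$ on a set of triples $(w,\theta,\theta')$ of positive measure. By Fubini's theorem and analyticity in $w$, there is $\theta'$ such that this equality holds identically in $w$ for a set of $\theta$ of positive measure. The complex matrices whose series \eqref{eq_sigma} equals $\Sigma_j(\,\cdot\,;\theta')$ form an algebraic sub-variety of $\C^{N\times N}$. One of its irreducible components $Y$ contains $A(\theta)$ for all $\theta$ in a set $\Omega$ of positive measure. Apply Theorem \ref{th_loops} to $R=\C[Y]$ and the matrix of coordinate functions. It shows that the weights of all $j$-loops are constant on $Y$, and hence on $\Omega$.

The dichotomy is Proposition \ref{prop_dichotomy}. Under the assumptions of the last claim, for each $j$ some $j$-loop has a weight that is real analytic in $\theta$ and has a positive Fourier coefficient at a non-zero frequency. Such a function is not constant on any set of positive measure. \qed

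\section{Some examples}

\subsection{Sharpness of the degree bound}\label{sec_sharp}
Let $G=\Z$, $\kappa\ne0$, and
\[
h(z)_{kl}=V_k\delta_{kl}+f+\kappa\operatorname{sgn}(l-k),\qquad f=z+z^{-1}.
\]
The graph is connected and the weights are weakly symmetric. They are real for $\kappa=1$ and Hermitian for $\kappa=\mathrm i$. Since $f$ multiplies a matrix of rank one, $\det(h(z)-E)$ is an affine function of $f$. At $f=\pm\kappa$ the matrix is triangular, with determinant $\prod_k(V_k-E\pm\kappa)$. So $E$ is a flat band exactly when both products vanish, and
\[
\F=\bigcup_{k\ne l}\{V\colon V_k-V_l=2\kappa\}.
\]
This is a union of $N(N-1)$ distinct hyperplanes. All bounds in Theorem \ref{th_main} are therefore attained.

\subsection{Proof of Theorem \ref{th_groups}(2)}
We first construct unitary elements that have denominators, and then remove the denominators by taking iterated commutators.

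{\it 1. Valuations.} The elements $x=a^2$ and $y=b^2$ generate a normal subgroup of $P$ isomorphic to $\Z^2$; see \cite{G1}. The quotient is the infinite dihedral group $\langle a,b\mid a^2,b^2\rangle$. Interchanging $a$ and $b$ is an automorphism of $P$.

The polynomial ring $Z=\C[x+x^{-1},y+y^{-1}]$ is central in $\C P$, and $\C P$ is a free $Z$-module. Let $\mathcal Q$ be the $*$-algebra obtained by inverting the non-zero elements of $Z$. It contains the field $F=\C(x,y)$, and $\mathcal Q=\bigoplus_\gamma F\gamma$, where $\gamma$ runs over the alternating words in $a,b$.

For a prime $\pi$ of $Z$, let $v_\pi(q)$ be the least $\pi$-adic valuation of the coordinates of $q\in\mathcal Q$ in a $Z$-basis of $\C P$. Then $v_\pi(qq')\ge v_\pi(q)+v_\pi(q')$, and $q\in\C P$ if and only if $v_\pi(q)\ge0$ for all $\pi$. For invertible $u$, put
\[
\mu_\pi(u)=\min\{v_\pi(u-1),\,v_\pi(u^{-1}-1)\}.
\]
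This number is unchanged under conjugation by $P$. The commutator $[u,u']=uu'u^{-1}u'^{-1}$ satisfies
\begin{align*}
[u,u']-1&=\bigl(u(u'-1)u^{-1}-(u'-1)\bigr)u'^{-1}\\
&=\bigl((u-1)(u'-1)-(u'-1)(u-1)\bigr)u^{-1}u'^{-1},
\end{align*}
and its inverse satisfies $[u',u]-1=u'\bigl(u(u'^{-1}-1)u^{-1}-(u'^{-1}-1)\bigr)$. Hence, for $D,r,r'\ge0$,
\begin{align}
\mu_\pi(u)\ge-D,\quad\mu_\pi(u')\ge r\quad&\Longrightarrow\quad\mu_\pi([u,u'])=\mu_\pi([u',u])\ge r-2D,\label{eq_pole}\\
\mu_\pi(u)\ge r,\quad\mu_\pi(u')\ge r'\quad&\Longrightarrow\quad\mu_\pi([u,u'])\ge r+r'.\label{eq_zero}
\end{align}

{\it 2. Alternating products.} An {\it $a$-letter} is a unitary element $p+qa$ with $p,q\in F$ and $q\ne0$. Its inverse is again an $a$-letter. We define $b$-letters in the same way. An element has {\it type $a$} if it is an alternating product of $a$-letters and $b$-letters that begins and ends with an $a$-letter, and whose first letter has $p\ne0$. Type $b$ is defined symmetrically.

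An element of either type is unitary and is not a monomial. Indeed, expand a product of $L$ letters. The alternating word of length $L$, and the word obtained from it by deleting its first symbol, each arise from exactly one term, and both terms are non-zero.

If $u$ has type $a$ and $u'$ has type $b$, put
\[
u\circ u'=a^{-1}[u,u']a,\qquad u'\circ u=b^{-1}[u',u]b.
\]
These have types $a$ and $b$, respectively. For the first one, note that if $p,q\ne0$, then $a^{-1}(p+qa)$ is an $a$-letter with both coefficients non-zero, and that $a$ itself is an $a$-letter.

{\it 3. The basic unitary elements.} Let $J=2^{32}$ and $n=2J+1$. By the intermediate value theorem, there is $\rho>1$ with
\[
1+\rho^{8n}+\rho^{-8n}=\rho^3+\rho+\rho^{-1}+\rho^{-3}.
\]
Put $c=\rho^{8n}$, $\alpha=\rho^{-4}-\rho^4$, and $\beta=\rho-\rho^{-1}$, so that $\alpha=-\beta(1+c+c^{-1})$. For $1\le k\le J$, let
\[
\omega_k=\exp(-\pi\mathrm ik/n),\qquad\Xi_k=\{\omega_k^{-2}\rho^{\pm2},\ \omega_k^{-2}\rho^{\pm8}\}.
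\]
Let $\Pi_k$ be the set of the primes $x+x^{-1}-\xi-\xi^{-1}$ and $y+y^{-1}-\xi-\xi^{-1}$ with $\xi\in\Xi_k$. All the numbers $\xi$ are distinct and lie in the upper half-plane, where $\xi\mapsto\xi+\xi^{-1}$ is injective. So all these primes are distinct.

Fix $k$ and $t\in\{y^n,y^{4n}\}$, and put $s=\omega_ka-\omega_k^{-1}a^{-1}$. Then $st=t^{-1}s$. Each $t^is$ is skew-adjoint, with square $s^2=\omega_k^2x-2+\omega_k^{-2}x^{-1}$, which commutes with $s$ and $t$. Define
\begin{align*}
q_1&=(\alpha+s)(\beta+ts)=\alpha\beta+t^{-1}s^2+(\alpha t+\beta)s,\\
q_2&=(\beta+t^2s)(\alpha+t^3s)=\alpha\beta+t^{-1}s^2+(\alpha t^2+\beta t^3)s.
\end{align*}
For $i=1,2$ we have $q_iq_i^*=q_i^*q_i=\nu$, where $\nu=(\alpha^2-s^2)(\beta^2-s^2)$. Therefore $u=q_2^{-1}q_1$ is unitary, and
\begin{equation}\label{eq_u}
u-1=\nu^{-1}q_2^*(q_1-q_2),\qquad u^{-1}-1=\nu^{-1}q_1^*(q_2-q_1).
\end{equation}
By the choice of $\rho$,
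\begin{equation}\label{eq_difference}
q_1-q_2=\beta t(1-t)(t+t^{-1}-c-c^{-1})s.
\end{equation}

The element $\nu$ is a monomial times $\prod_{\xi\in\Xi_k}(x-\xi)$, and $(x-\xi)(1-\xi^{-1}x^{-1})=x+x^{-1}-\xi-\xi^{-1}$. So \eqref{eq_u} gives $\mu_\pi(u)\ge-1$ for $\pi\in\Pi_k$, and $\mu_\pi(u)\ge0$ for all other primes.

Every $\xi\in\bigcup_l\Xi_l$ satisfies $\xi^n=c^{\pm1}$ or $\xi^{4n}=c^{\pm1}$. For the corresponding choice of $t$, the prime $\pi=y+y^{-1}-\xi-\xi^{-1}$ divides \eqref{eq_difference}, while $v_\pi(\nu^{-1})\ge0$. Hence $\mu_\pi(u)\ge1$.

The component of $u$ in $Fa$ is $\nu^{-1}(\alpha\beta+ts^2)(q_1-q_2)\ne0$. Its component in $F$ is non-zero as well, since $v_\pi(u-1)\ge1$ for some $\pi$. Thus $u$ has type $a$.

Let $u_1,u_2$ be the elements given by the two choices of $t$, and let $u_1',u_2'$ be their images under the interchange of $a$ and $b$. Put
\[
C_k=(u_1\circ u_1')\circ(u_2'\circ u_2).
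\]
This is a product of group elements and sixteen factors $u_i^{\pm1}$, $u_i'^{\pm1}$, so $\mu_\pi(C_k)\ge-16$ on $\Pi_k$. Outside $\Pi_k$, all four elements have $\mu_\pi\ge0$. For $\pi\in\Pi_l$ with $l\ne k$, at least one of them has $\mu_\pi\ge1$, and \eqref{eq_zero} gives $\mu_\pi(C_k)\ge1$.

{\it 4. Removing the denominators.} We claim that for $0\le i\le32$ and every set $I\subset\{1,\ldots,J\}$ of size $2^i$, there is an element $C_I$, of either prescribed type, such that
\begin{equation}\label{eq_induction}
\mu_\pi(C_I)\ge\begin{cases}-2^{i-1}(32-i),&\pi\in\Pi_k,\ k\in I,\\ 2^i,&\pi\in\Pi_k,\ k\notin I,\\ 0,&\text{for all other primes.}\end{cases}
\end{equation}
The interchange of $a$ and $b$ preserves each $\Pi_k$, so it is enough to construct one of the two types. The case $i=0$ is Step 3. Given disjoint sets $I,I'$ of size $2^i$, take $C_I$ and $C_{I'}$ of opposite types, and put $C_{I\cup I'}=C_I\circ C_{I'}$. If $\pi\in\Pi_k$ with $k\in I\cup I'$, then \eqref{eq_pole} gives
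\[
\mu_\pi(C_{I\cup I'})\ge2^i-2^i(32-i)=-2^i\bigl(32-(i+1)\bigr).
\]
The other two bounds follow from \eqref{eq_zero}. This proves the claim.

For $i=32$, all bounds in \eqref{eq_induction} are non-negative. So $u=C_{\{1,\ldots,J\}}$ belongs to $\C P$. By Step 2, it is unitary and is not a monomial.

{\it 5. The graph.} Multiplying $u$ by a group element, we may assume that $e\in\supp u$. Let $G\subset P$ be the subgroup generated by $\supp u$. It is non-trivial and torsion-free, hence infinite. The operator \eqref{eq_dimer} over $\C G$ has Hermitian weights. Its graph joins $gx_1$ to $ghx_2$ for all $g\in G$ and $h\in\supp u$, so it is connected. By \eqref{eq_dimer}, the spectrum consists of at most two flat bands for every potential. \qed

\begin{thebibliography}{99}
\bibitem{BGM} J. Banks, J. Garza-Vargas, S. Mukherjee, {\it Point spectrum of periodic operators on universal covering trees}, Int. Math. Res. Not. (2022).
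\bibitem{Bartholdi} L. Bartholdi, {\it On Gardam's and Murray's units in group rings}, Algebra Discrete Math. 35 (2023).
\bibitem{BH} R. G. Burns, V. W. D. Hale, {\it A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972).
\bibitem{CP} D. Craven, P. Pappas, {\it On the unit conjecture for supersoluble group algebras}, J. Algebra 394 (2013).
\bibitem{DS} K. Dykema, H. Schultz, {\it Brown measure and iterates of the Aluthge transform for some operators arising from measurable actions}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{FK} M. Faust, I. Kachkovskiy, {\it Absence of flat bands for discrete periodic graph operators with generic potentials}, arXiv:2509.01927.
\bibitem{FL1} M. Faust, W. Liu, {\it Rare flat bands for periodic graph operators}, arXiv:2503.03632.
\bibitem{FL2} M. Faust, W. Liu, {\it Generic irreducibility of Bloch varieties for periodic graph operators}, arXiv:2605.01212.
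\bibitem{G1} G. Gardam, {\it A counterexample to the unit conjecture for group rings}, Ann. of Math. 194 (2021).
\bibitem{G2} G. Gardam, {\it Non-trivial units of complex group rings}, arXiv:2312.05240.
\bibitem{GZ} R. Grigorchuk, A. \.Zuk, {\it The lamplighter group as a group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata 87 (2001).
\bibitem{HL} D. J. Hartfiel, R. Loewy, {\it On matrices having equal corresponding principal minors}, Linear Algebra Appl. 58 (1984).
\bibitem{J} A. Jaikin-Zapirain, {\it The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. 29 (2019).
\bibitem{JL} A. Jaikin-Zapirain, D. L\'opez-\'Alvarez, {\it The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020).
\bibitem{KPST} J. Kerner, O. Post, M. Sabri, M. T\"aufer, {\it The curious spectra and dynamics of non-locally finite crystals}, Comm. Math. Phys. 406 (2025).
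\bibitem{Li} D. Li, {\it Periodic graph operators with reducible dispersion polynomials for all potentials}, arXiv:2609.37364.
\bibitem{L92} P. Linnell, {\it Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992).
\bibitem{L93} P. Linnell, {\it Division rings and group von Neumann algebras}, Forum Math. 5 (1993).
\bibitem{Luck} W. L\"uck, {\it $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.
\bibitem{Nachmias} A. Nachmias, {\it Regular hyperbolic tilings have no $\ell^2$ eigenfunctions}, arXiv:2609.11857.
\bibitem{Passman} D. Passman, {\it The Algebraic Structure of Group Rings}, Wiley, 1977.
\bibitem{SY} M. Sabri, P. Youssef, {\it Flat bands of periodic graphs}, J. Math. Phys. 64 (2023).
\end{thebibliography}
\end{document}
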